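\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lyapunov Spectra and Borg-Type Theorems]{Lyapunov Spectra and Borg-Type Theorems for Matrix-Valued Jacobi Operators of Non-Uniform Multiplicity}
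\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Lyapunov spectra of bounded Jacobi operators with $m\times m$ matrix coefficients, with no assumption on spectral multiplicity. Functions $\gamma_1\geq\dots\geq\gamma_m\geq0$ of the complex energy form the Lyapunov spectrum of such an operator if and only if they grow like $\log|z|$, their partial sums are subharmonic, and their full sum obeys the Thouless formula. The same tuples are exactly the limits of Lyapunov spectra of uniformly bounded periodic operators. This yields optimal bounds for the partial sums in terms of the density of states and the mean hopping.

We also prove a Borg-type theorem for non-uniform multiplicity. If the $k$th exponent of an ergodic operator vanishes on an interval $I_k$, where $I_1\subseteq\dots\subseteq I_m$, then the geometric mean of $|\det A|$ is at least $\prod_k(|I_k|/4)$. Equality holds only for constant diagonal coefficients, up to a change of gauge.
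\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Borg-type theorems available for operators with $m\times m$ matrix coefficients mostly concern the case of uniform multiplicity $2m$, in which all $m$ channels are open at the same energies. This already excludes the Laplacian on a strip. Clark, Gesztesy, and Renger \cite{CGR05} singled out the determination of isospectral sets of matrix-valued operators as a basic open problem. Once the multiplicity may vary, two questions come before that one. Which spectral data occur at all? And which data force the coefficients to be constant? This paper addresses both questions for Jacobi operators, taking the Lyapunov exponents as data.

We first recall some background. Subharmonicity of Lyapunov exponents and the Thouless formula on a strip are due to Craig and Simon \cite{CS83a}, \cite{CS83b}. Kotani and Simon \cite{KS88} related the number of vanishing exponents to the multiplicity of the absolutely continuous spectrum. Floquet theory and Borg-type theorems for periodic matrix-valued Jacobi operators are treated in \cite{KK08}, \cite{KK09}. For Toeplitz and block Toeplitz matrices, vector equilibrium problems attached to the symbol were found in \cite{DK08}, \cite{De12}. The $n$th root asymptotics of \emph{determinants} of matrix orthogonal polynomials are discussed in \cite[Sect.\ 5]{DPS08}.

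The operators we study act in $\ell^2(\Z)^m$ by
\begin{equation}\label{1.1}
(Hf)(n)=A(n)f(n+1)+A(n-1)^*f(n-1)+B(n)f(n),
\end{equation}
where $A(n)$ is invertible, $B(n)=B(n)^*$, and both are bounded in $n$. A \emph{change of gauge} is a conjugation by $f(n)\mapsto W(n)f(n)$ with $W(n)$ unitary. It can always be used to achieve $A(n)>0$. The Lyapunov exponents $\gamma_1(z)\geq\dots\geq\gamma_m(z)$ are the exponential growth rates of the singular values of the matrix orthogonal polynomials of $H$ (see Definition \ref{d2.2}). For ergodic operators they are the usual exponents. For periodic operators they are the logarithms of the moduli of the $m$ largest Floquet multipliers, divided by the period.

For $m=1$ the possible Lyapunov exponents are known. The following result of Hur and Remling completes earlier work of Carmona and Kotani \cite{CK87} and goes back in spirit to Marchenko and Ostrovskii \cite{MO75}.

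\begin{theorem}[{\cite[Theorem 5.1]{HR12}}]\label{t1.1}
Let $N$ be a compactly supported probability measure on $\R$, let $a>0$, and suppose that $\int\log|z-\lambda|\,dN(\lambda)\geq\log a$ for all $z\in\C$. Then there is a shift-invariant probability measure on bounded scalar Jacobi operators whose density of states is $N$ and for which $\log A(0)$ has mean $\log a$.
\end{theorem}

For $m\geq2$ the density of states controls only the sum $\gamma_1+\dots+\gamma_m$. The multiplicity is encoded in the individual exponents, which need not be harmonic off the real axis. Our first principal result, Theorem \ref{t4.1}, characterizes the whole tuple $(\gamma_1,\dots,\gamma_m)$. Apart from the ordering and the growth at infinity, the conditions of Craig and Simon turn out to be the only ones. Every tuple satisfying them is attained by a bounded operator and is a limit of tuples attained by periodic operators. In particular, the closure of the set of Lyapunov spectra of ergodic operators is determined. Equivalently, the theorem describes all possible $n$th root asymptotics of the singular values of matrix orthogonal polynomials with compactly supported measure on $\R$. To our knowledge no such characterization was known for $m\geq2$.

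We do not prove that every such tuple is attained \emph{exactly} by an ergodic operator. For $m=1$ that question is discussed in \cite[Sect.\ 9]{HR12}.

The second question goes back to Borg \cite{Bo46} and, for Jacobi operators, to Flaschka \cite{Fl75}. In the matrix-valued case one has the following.

\begin{theorem}[\cite{CGR05}]\label{t1.2}
Suppose that $A>0$ and $B$ are periodic, that $\sigma(H)=[E_-,E_+]$, and that $H$ has uniform spectral multiplicity $2m$. Then $A=\frac14(E_+-E_-)I$ and $B=\frac12(E_++E_-)I$.
\end{theorem}

Our second principal result, Theorem \ref{t5.4}, removes the assumption of uniform multiplicity and replaces periodicity by ergodicity. The multiplicity function gives a sharp lower bound for the mean of $\log|\det A|$, and only constant diagonal operators attain it. In the setting of Theorem \ref{t1.2} equality is automatic.

Section \ref{s2} defines Lyapunov spectra and derives the necessary conditions. Section \ref{s3} contains the main construction, which produces matrix polynomials whose minors have prescribed size and turns them into finite Jacobi matrices. Section \ref{s4} solves the inverse problem, and Section \ref{s5} proves the Borg-type theorem. Standard facts from potential theory are used as in \cite{Ra95}.

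\section{Lyapunov Spectra of Matrix-Valued Jacobi Operators}\label{s2}

\begin{hypothesis}\label{h2.1}
The $m\times m$ matrices $A(n)$ are invertible, $B(n)=B(n)^*$, and $\sup_{n\in\Z}(\|A(n)\|+\|B(n)\|)<\infty$. The operator $H$ is given by \eqref{1.1}.
\end{hypothesis}

Define matrix polynomials by $P_{-1}=0$, $P_0=I$, and
\[
A(n)P_n(z)=(z-B(n))P_{n-1}(z)-A(n-1)^*P_{n-2}(z),\quad n\in\N.
\]
We put
\[
u_{k,n}(z)=n^{-1}\log\big\|{\textstyle\bigwedge^k}P_n(z)\big\|,\quad 1\leq k\leq m.
\]
Thus $nu_{k,n}$ is the logarithm of the product of the $k$ largest singular values of $P_n$, and $u_{k,n}$ is subharmonic.

\begin{definition}\label{d2.2}
A tuple $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ of subharmonic functions on $\C$ is the \emph{Lyapunov spectrum} of $H$ if $u_{k,n}\to\Gamma_k$ in $L^1_{\loc}(\C)$ as $n\to\infty$, for every $k$. We write $\Gamma_0=0$ and call $\gamma_k=\Gamma_k-\Gamma_{k-1}$ the Lyapunov exponents.
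\end{definition}

\begin{definition}\label{d2.3}
A tuple $\Gamma$ of real-valued subharmonic functions on $\C$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(A1)] $\gamma_1\geq\gamma_2\geq\dots\geq\gamma_m\geq0$ on $\C$.
\item[(A2)] $\Gamma_m(z)=\int\log|z-\lambda|\,dN(\lambda)-\log a$, where $a>0$ and $N$ is a positive measure of mass $m$ with compact support in $\R$.
\item[(A3)] $\gamma_k(z)=\log|z|+O(1)$ as $|z|\to\infty$, for every $k$.
\end{enumerate}
\end{definition}

Given (A1) and (A2), condition (A3) is equivalent to $\gamma_m(z)\geq\log|z|-O(1)$.

Let $H_n$ be the restriction of $H$ to the sites $1,\dots,n$, and let $R_n=(z-H_n)^{-1}$. The operator $z-H_n$ maps the column $(P_0,\dots,P_{n-1})$ to the column $(0,\dots,0,A(n)P_n)$. Hence, for $z\notin\sigma(H_n)$,
\begin{equation}\label{2.1}
P_n^{-1}=R_n(1,n)A(n),\qquad P_{n-1}P_n^{-1}=R_n(n,n)A(n).
\end{equation}
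The recursion also gives
\begin{equation}\label{2.2}
P_nP_{n-1}^{-1}=A(n)^{-1}\big[z-B(n)-A(n-1)^*R_{n-1}(n-1,n-1)A(n-1)\big].
\end{equation}
Finally, $\det P_n=\det(z-H_n)/\prod_{j\leq n}\det A(j)$, so that
\begin{equation}\label{2.3}
u_{m,n}(z)=\int\log|z-\lambda|\,dN_n(\lambda)-\frac1n\sum_{j=1}^n\log|\det A(j)|.
\end{equation}
Here $nN_n$ is the eigenvalue counting measure of $H_n$.

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1} and let $\|H\|\leq K$.

$(i)$ If $u_{k,n}\to\Gamma_k$ locally in measure for all $k$, with $\Gamma_k$ subharmonic, then $\Gamma$ is the Lyapunov spectrum of $H$.

$(ii)$ If $H$ has Lyapunov spectrum $\Gamma$, then $\Gamma$ is admissible. Moreover, $N$ is supported in $[-K,K]$, one has $\gamma_m(z)\geq\log(|z|/K)$ for $|z|>2K$, and
\begin{equation}\label{2.4}
a=\lim_{n\to\infty}|\det(A(1)\cdots A(n))|^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $y=|\Im z|$. By \eqref{2.1}, all singular values of $P_n(z)$ are at least $y/K$. Therefore
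\begin{equation}\label{2.5}
-\frac kn\log\frac Ky\leq u_{k,n}(z)\leq u_{m,n}(z)+\frac{m-k}n\log\frac Ky.
\end{equation}
The integral in \eqref{2.3} lies between $m\log y$ and $m\log(|z|+K)$. If $u_{m,n}$ converges locally in measure, the constants in \eqref{2.3} are therefore bounded. By \eqref{2.5}, $|u_{k,n}|\leq C(1+|\log y|)$ on each compact set. Dominated convergence proves $(i)$.

The ordering of the singular values and their lower bound give (A1) almost everywhere. A subharmonic function is the limit of its averages over shrinking discs, so all $\Gamma_k$ are nonnegative and (A1) holds everywhere. Taking Laplacians in \eqref{2.3} shows that $N_n$ converges weakly. This gives (A2) and \eqref{2.4}.

For $|z|>2K$ the Neumann series of $R_n(1,n)$ starts with the term containing $H_n^{n-1}$. Hence $\|P_n^{-1}\|\leq2(K/|z|)^n$, which gives the bound on $\gamma_m$ and with it (A3).
\end{proof}

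\begin{hypothesis}\label{h2.5}
In addition to Hypothesis \ref{h2.1}, the sequence $(A(n),B(n))_{n\in\Z}$ is stationary and ergodic, is bounded by a deterministic constant, and satisfies $\E\log\|A(0)^{-1}\|<\infty$.
\end{hypothesis}

Periodic operators are included by choosing a translate at random. Under Hypothesis \ref{h2.5}, the transfer matrices
\[
\big(f(n),A(n-1)^*f(n-1)\big)\mapsto\big(f(n+1),A(n)^*f(n)\big)
\]
of the equation $Hf=zf$ have $2m$ Lyapunov exponents. The sum $\Gamma_k(z)$ of the $k$ largest ones is subharmonic \cite{CS83a}, \cite{CS83b}. The next standard observation shows that the two terminologies agree.

\begin{lemma}\label{l2.6}
Assume Hypothesis \ref{h2.5}. For each $z\notin\R$ one has $u_{k,n}(z)\to\Gamma_k(z)$ almost surely. Almost surely $H$ has Lyapunov spectrum $(\Gamma_1,\dots,\Gamma_m)$, with $N$ the density of states and $\log a=\E\log|\det A(0)|$.
\end{lemma}

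\begin{proof}
Let $z\notin\R$. The solutions that are square summable at $+\infty$ form an $m$-dimensional space, as do those that are square summable at $-\infty$. Both decay exponentially by the Combes--Thomas estimate. So exactly $m$ exponents are positive, and the first of these two spaces is the stable space.

The space of solutions with $f(0)=0$ is complementary to the stable space, because the half-lattice operator is self-adjoint. By Oseledets' theorem, the singular values of the transfer matrix restricted to this space grow at the rates given by the $m$ positive exponents. This restriction is the column $(P_n,A(n)^*P_{n-1})$. By \eqref{2.1}, its singular values are those of $P_n$ up to bounded factors. The remaining claims follow from Fubini's theorem, Lemma \ref{l2.4}, and the ergodic theorem.
\end{proof}

\section{Matrix Polynomials with Prescribed Minors}\label{s3}

We begin by approximating admissible tuples by simpler ones. Call an admissible tuple \emph{elementary} if
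\[
\Gamma_k(z)=\int\log|z-\zeta|\,d\mu_k(\zeta)+t_k,\quad t_k\in\R,
\]
and the following three conditions hold:
\begin{enumerate}
\item[(E1)] $\mu_k$ has mass $k$ and is a finite combination, with positive rational weights, of normalized length measures on horizontal segments.
\item[(E2)] The supports $S_k$ of the $\mu_k$ are pairwise disjoint, $S_m\subset\R$, and $S_k\cap\R=\emptyset$ for $k<m$.
\item[(E3)] For some $\delta>0$ one has $\gamma_k-\gamma_{k+1}\geq\delta$ on $\C$ for $1\leq k\leq m$, where $\gamma_{m+1}=0$.
\end{enumerate}

\begin{lemma}\label{l3.1}
Let $\Gamma$ be admissible, with $N$ supported in $[-K,K]$. Then $\Gamma$ is a limit in $L^1_{\loc}(\C)$ of elementary tuples with $S_m\subset[-K-1,K+1]$.
\end{lemma}

\begin{proof}
Let $R>K$. By (A3), $\Gamma_k(z)-k\log(|z|/R)$ extends subharmonically to $\infty$. In $|z|>R$, replace this function by the Poisson integral of its values on $|z|=R$. This preserves subharmonicity and does not change $\Gamma_m$. In $|z|>R$ the new $\gamma_k$ equals $\log(|z|/R)$ plus the Poisson integral of the old one, so the new tuple is admissible. Its $k$th member is, up to a constant, the potential of a compactly supported measure $\mu_k^0$ of mass $k$.

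Next, average over translations by $t\in[-\varepsilon,\varepsilon]$, where $0<\varepsilon<1$, and add $2\delta(m-k+1)$ to $\gamma_k$. The result is admissible and satisfies (E3) with $2\delta$ in place of $\delta$. It converges to $\Gamma$ as $R\to\infty$ and then $\varepsilon,\delta\to0$. Up to constants, its members are
\[
\int\kappa(z-\zeta)\,d\mu_k^0(\zeta),\qquad \kappa(z)=\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}\log|z-t|\,dt.
\]

The kernel $\kappa$ is continuous, and $\kappa(z)-\log|z|\to0$ at infinity. These integrals therefore change by less than $\delta/4$, uniformly on $\C$, if $\mu_k^0$ is replaced by a weakly close measure of the same mass supported in a fixed compact set. Choose finitely supported measures with rational weights. Take their atoms in $[-K,K]$ for $k=m$. For $k<m$ take them off $\R$, with different imaginary parts for different $k$. The resulting tuple is elementary.
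\end{proof}

Now fix an elementary tuple. Let $q\to\infty$ through multiples of the common denominator of the weights. On each of the finitely many horizontal lines meeting $S_k$, the measure $\mu_k$ has bounded density. Cut each line into intervals of $\mu_k$-mass $1/q$, and mark in each interval a point of $S_k$ that halves its mass. This gives a set $Z_k\subset S_k$ of $kq$ points whose mutual distances are at least $c/q$ for some $c>0$. Put
\[
p_0=1,\qquad p_k(z)=e^{qt_k}\prod_{\zeta\in Z_k}(z-\zeta).
\]
The counting measure of $Z_k$, divided by $q$, converges weakly to $\mu_k$. We claim that
\begin{align}
&q^{-1}\log|p_k|\to\Gamma_k\quad\text{locally uniformly on }\C\setminus S_k,\label{3.1}\\
&\max_{\zeta\in Z_k}\big|q^{-1}\log|p_k'(\zeta)|-\Gamma_k(\zeta)\big|\to0.\label{3.2}
\end{align}
The first statement is immediate. For the second, replace $\log|\cdot|$ by the continuous kernel $\log\max(|\cdot|,r)$, for which the convergence is uniform. For small $r$ this changes $\Gamma_k$ by $O(r)$. By the spacing of $Z_k$, it changes $q^{-1}\log|p_k'(\zeta)|$ by at most
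\[
\frac2q\sum_{1\leq j\leq rq/c}\log\frac{rq}{cj}=O(r).
\]
Letting $q\to\infty$ and then $r\to0$ proves \eqref{3.2}.

The diagonal matrix
\[
D=\diag(f_1,\dots,f_m),\qquad f_k=p_k/p_{k-1},
\]
has the singular values we want, but it has poles. The next lemma removes them by a triangular factor close to the identity. The entries of this factor are iterated Cauchy sums, as in a discrete Nikishin system \cite{NS91}.

\begin{lemma}\label{l3.2}
There is a rational lower triangular matrix $L$ with unit diagonal such that
\[
Q=LDL^{\top}
\]
is a matrix polynomial of degree $q$ with invertible leading coefficient. As $q\to\infty$, one has $L\to I$ locally uniformly on $\C\setminus(S_1\cup\dots\cup S_{m-1})$. Moreover, there are vectors $v_\lambda,w_\lambda\in\C^m$ such that
\begin{equation}\label{3.3}
Q(z)^{-1}=\sum_{\lambda\in Z_m}\frac{v_\lambda w_\lambda^*}{z-\lambda},\qquad
\sum_{\lambda\in Z_m}\big(\|v_\lambda\|^2+\|w_\lambda\|^2\big)\to0.
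\end{equation}
\end{lemma}

\begin{proof}
For $k<m$ and $\zeta\in Z_k$, choose $c_\zeta\in\C$ with
\begin{equation}\label{3.4}
c_\zeta^2=-\frac{p_{k+1}(\zeta)p_{k-1}(\zeta)}{p_k'(\zeta)^2}.
\end{equation}
By \eqref{3.1}, \eqref{3.2}, (E2), and (E3), we have
\[
|c_\zeta|^2=\exp\big(-q[\gamma_k(\zeta)-\gamma_{k+1}(\zeta)+o(1)]\big)\leq e^{-q\delta/2}
\]
for large $q$. Let $e_1,\dots,e_m$ be the standard basis of $\C^m$. Define the columns of $L$ recursively by
\[
\ell_m=e_m,\qquad \ell_k(z)=e_k+\sum_{\zeta\in Z_k}\frac{c_\zeta\,\ell_{k+1}(\zeta)}{z-\zeta}.
\]
This makes sense because $\ell_{k+1}$ has poles only in $Z_{k+1}$. Since $\sum_\zeta|c_\zeta|\to0$, downward induction on $k$ shows that $\ell_k\to e_k$ locally uniformly off $S_k$.

Fix $\zeta\in Z_k$ with $k<m$, and put $X(z)=I+c_\zeta(z-\zeta)^{-1}e_{k+1}e_k^{\top}$. The $k$th column of $LX^{-1}$ is $\ell_k-c_\zeta\ell_{k+1}/(z-\zeta)$, and the other columns are those of $L$. Hence $LX^{-1}$ is holomorphic at $\zeta$. The matrix $XDX^{\top}$ differs from $D$ only in the block with indices $k,k+1$. That block is
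\[
\begin{pmatrix}
f_k& c_\zeta f_k/(z-\zeta)\\
c_\zeta f_k/(z-\zeta)& f_{k+1}+c_\zeta^2f_k/(z-\zeta)^2
\end{pmatrix}.
\]
As $f_k(\zeta)=0$, only the last entry can have a pole at $\zeta$. This pole is at most simple, and its residue is
\[
\frac{p_{k+1}(\zeta)}{p_k'(\zeta)}+c_\zeta^2\frac{p_k'(\zeta)}{p_{k-1}(\zeta)}=0
\]
by \eqref{3.4}. Thus $Q=(LX^{-1})(XDX^{\top})(LX^{-1})^{\top}$ is holomorphic at $\zeta$. It follows that $Q$ is a polynomial. Since $L(\infty)=I$, the matrix $z^{-q}Q(z)$ has an invertible limit at infinity.

Finally, $\det Q=p_m$. So $Q^{-1}$ has poles only in $Z_m$, and it vanishes at infinity. At $\lambda\in Z_m$ the pole is simple, with residue
\[
\frac{p_{m-1}(\lambda)}{p_m'(\lambda)}\,(L(\lambda)^{\top})^{-1}e_me_m^{\top}L(\lambda)^{-1}.
\]
This matrix has rank one. Its norm is at most $e^{-q\delta/2}$ for large $q$, because $\gamma_m\geq\delta$. Writing it as $v_\lambda w_\lambda^*$ with $\|v_\lambda\|=\|w_\lambda\|$ gives \eqref{3.3}.
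\end{proof}

\begin{lemma}\label{l3.3}
There is a self-adjoint block Jacobi matrix $J$ on $q$ sites, with invertible off-diagonal blocks and spectrum $Z_m$, and there are invertible $m\times m$ matrices $\alpha,\beta$, such that
\begin{equation}\label{3.5}
Q(z)^{-1}=\alpha^*\,(z-J)^{-1}(1,q)\,\beta.
\end{equation}
Moreover, $\|\alpha\|+\|\beta\|\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda=\diag(\lambda)_{\lambda\in Z_m}$, a self-adjoint matrix. Let $V$ and $W$ be the $mq\times m$ matrices with rows $v_\lambda^*$ and $w_\lambda^*$. Then $Q^{-1}=V^*(z-\Lambda)^{-1}W$. Expanding at infinity, we find that $V^*\Lambda^jW=0$ for $0\leq j\leq q-2$ and that $V^*\Lambda^{q-1}W$ is invertible.

The block matrix $(V^*\Lambda^{i+j}W)_{0\leq i,j\leq q-1}$ is therefore antitriangular with invertible antidiagonal blocks. Consequently the square matrix $(V,\Lambda V,\dots,\Lambda^{q-1}V)$ is invertible, and $W$ has rank $m$.

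Block Gram--Schmidt orthonormalization of $V,\Lambda V,\dots,\Lambda^{q-1}V$ yields a unitary matrix $U=(U_1,\dots,U_q)$. The matrix $J=U^*\Lambda U$ is block tridiagonal with invertible off-diagonal blocks, and $V=U_1\alpha$ with $\alpha$ invertible. The range of $W$ is orthogonal to the ranges of $\Lambda^jV$ for $j\leq q-2$. Hence $W=U_q\beta$ with $\beta$ invertible, and \eqref{3.5} follows. The norms $\|\alpha\|=\|V\|$ and $\|\beta\|=\|W\|$ tend to zero by \eqref{3.3}.
\end{proof}

We call the triple $(J,\alpha,\beta)$ a \emph{cell} of length $q$. The last lemma of this section controls products of many cells.

\begin{lemma}\label{l3.4}
There is $\eta\in(0,1)$, depending only on $m$, with the following property. Let $D_\nu=\diag(d_{\nu,1},\dots,d_{\nu,m})$ be invertible with $|d_{\nu,k+1}|\leq\eta|d_{\nu,k}|$ for all $k<m$, and let $\|X_\nu-I\|\leq\eta$. Then $Y=X_MD_M\cdots X_1D_1X_0$, $M\geq1$, satisfies
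\[
\Big|\log\big\|{\textstyle\bigwedge^k}Y\big\|-\sum_{\nu=1}^M\log|d_{\nu,1}\cdots d_{\nu,k}|\Big|\leq M\log2,\quad1\leq k\leq m.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of $e_1\wedge\dots\wedge e_k$. We have $\bigwedge^kD_\nu=d_{\nu,1}\cdots d_{\nu,k}(\Pi+O(\eta))$ and $\bigwedge^kX_\nu=I+O(\eta)$. For small $\eta$, after the scalar factors are removed, $\bigwedge^kY$ is a product of $M$ matrices $\Pi+E$ with $\|E\|\leq1/3$. Each of them has norm at most $2$. Each preserves the cone $\|(I-\Pi)v\|\leq\|\Pi v\|$, and on this cone it reduces $\|\Pi v\|$ by a factor of at most $2$.
\end{proof}

\section{The Inverse Problem for Lyapunov Spectra}\label{s4}

\begin{theorem}\label{t4.1}
Let $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ be a tuple of subharmonic functions on $\C$. The following are equivalent:

$(i)$ $\Gamma$ is admissible.

$(ii)$ $\Gamma$ is the Lyapunov spectrum of an operator satisfying Hypothesis \ref{h2.1}.

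$(iii)$ $\Gamma$ is the limit in $L^1_{\loc}(\C)$ of the Lyapunov spectra of a sequence of periodic operators $H^{(s)}$ satisfying Hypothesis \ref{h2.1}, with $\sup_s\|H^{(s)}\|<\infty$.
\end{theorem}

\begin{proof}
Lemma \ref{l2.4} shows that $(ii)$ implies $(i)$. It also shows that $(iii)$ implies $(i)$, since its bounds on the support of $N$ and on $\gamma_m$ are uniform in $s$ and pass to the limit. Now let $\Gamma$ be admissible, with $N$ supported in $[-K,K]$.

\emph{Step 1: Choice of cells.} Let $\eta$ be as in Lemma \ref{l3.4}. For each $s\in\N$, choose by Lemma \ref{l3.1} an elementary tuple close to $\Gamma$. Then choose a compact subset $\cK_s$ of the disc $|z|\leq s$ with the following properties: it avoids $\R$ and the sets $S_k$, it omits area at most $1/s$ of the disc, and the two tuples differ by at most $1/(2s)$ on it.

Finally, apply Section \ref{s3} with $q=q_s\geq\max(s,2)$ large. We obtain a cell of \emph{type} $s$ with $\|J\|\leq K+1$ and $\|\alpha\|,\|\beta\|\leq1$, such that on $\cK_s$
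\begin{equation}\label{4.1}
\begin{gathered}
\big|q_s^{-1}\log|p_k|-\Gamma_k\big|\leq1/s\quad(k\leq m),\qquad|f_{k+1}|\leq\eta|f_k|\quad(k<m),\\
\|L-I\|\leq\eta/10,\qquad\|\alpha\|^2\leq(\eta/10)|\Im z|^2.
\end{gathered}
\end{equation}

\emph{Step 2: Gluing.} Take any sequence of cells $(J_\nu,\alpha_\nu,\beta_\nu)$, $\nu\in\N$, of types $s(\nu)$. Place them consecutively on $\N$, so that cell $\nu$ occupies the sites $r_{\nu-1}<n\leq r_\nu$, with $r_0=0$. Join neighboring cells by the invertible matrices
\[
A(r_\nu)=\beta_\nu\alpha_{\nu+1}^*.
\]
The resulting half-lattice operator has norm at most $K+2$.

Let $z\notin\R$. Put $F(n)=P_{n-1}(z)$ and $x_\nu=\alpha_\nu^*F(r_{\nu-1}+1)$. On cell $\nu$, the column $(z-J_\nu)F$ has only two nonzero entries. Its last entry is $A(r_\nu)F(r_\nu+1)=\beta_\nu x_{\nu+1}$. Its first entry is $A(r_{\nu-1})^*F(r_{\nu-1})$, which vanishes for $\nu=1$. For $\nu>1$, by \eqref{2.1}, it equals
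\[
\alpha_\nu\beta_{\nu-1}^*\,R_{r_{\nu-1}}(r_{\nu-1},r_{\nu-1})\,\beta_{\nu-1}x_\nu.
\]
Apply $(z-J_\nu)^{-1}$, evaluate at the first site of the cell, multiply by $\alpha_\nu^*$, and use \eqref{3.5}. This gives
\[
x_\nu=Q_\nu^{-1}x_{\nu+1}+E_\nu x_\nu,\qquad\|E_\nu\|\leq\|\alpha_\nu\|^2/|\Im z|^2.
\]
In other words,
\begin{equation}\label{4.2}
x_{\nu+1}=L_\nu D_\nu L_\nu^{\top}(I-E_\nu)\,x_\nu.
\end{equation}

Suppose that $z\in\cK_{s(\nu)}$ for $\nu_0\leq\nu\leq\nu_1$. By \eqref{4.1} and \eqref{4.2}, Lemma \ref{l3.4} applies to $Y=x_{\nu_1+1}x_{\nu_0}^{-1}$. Since $f_1\cdots f_k=p_k$ and $q_s\geq s$, we obtain
\begin{equation}\label{4.3}
\Big|\log\big\|{\textstyle\bigwedge^k}Y\big\|-(r_{\nu_1}-r_{\nu_0-1})\Gamma_k(z)\Big|\leq2\sum_{\nu=\nu_0}^{\nu_1}\frac{q_{s(\nu)}}{s(\nu)}.
\end{equation}

\emph{Step 3: Proof of $(iii)$.} Use only cells of type $s$, and extend the coefficients periodically to $\Z$. This defines $H^{(s)}$, with $\|H^{(s)}\|\leq K+2$. By \eqref{4.3} and Lemma \ref{l2.6}, its Lyapunov spectrum $\Gamma^{(s)}$ satisfies
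\[
|\Gamma_k^{(s)}-\Gamma_k|\leq2/s\quad\text{on }\cK_s.
\]
So $\Gamma^{(s)}\to\Gamma$ locally in measure. The constants in (A2) for $\Gamma_m^{(s)}$ are therefore bounded, and the functions $0\leq\Gamma_k^{(s)}\leq\Gamma_m^{(s)}$ are locally uniformly bounded. Hence the convergence holds in $L^1_{\loc}(\C)$.

\emph{Step 4: Proof of $(ii)$.} Use $M_1$ cells of type $1$, then $M_2$ cells of type $2$, and so on. Put $A(n)=I$ and $B(n)=0$ for $n\leq0$. Let $n_0=0$, and let $n_s$ be the last site covered by a cell of type $s$. For $n_s\leq n<n_{s+1}$, let $\nu$ be the cell containing the site $n+1$, and let $\nu_0$ be the first cell of type $s$. Write
\[
P_n=X'YX,\qquad X=x_{\nu_0},\quad Y=x_\nu x_{\nu_0}^{-1},\quad X'=P_nx_\nu^{-1}.
\]

The matrix $X$ does not depend on $M_s$, and it is invertible and continuous on $\cK_s$. The matrix $X'$ is the product of fewer than $q_{s+1}$ factors $P_jP_{j-1}^{-1}$ and the factor $(\alpha_\nu^*)^{-1}$. By \eqref{2.1} and \eqref{2.2}, these factors and their inverses are bounded on $\cK_{s+1}$ by constants depending only on the type $s+1$. Thus there is a constant $C_s$, independent of $M_s,M_{s+1},\dots$, such that
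\[
\log\max\big(\|X\|,\|X^{-1}\|\big)+\log\max\big(\|X'\|,\|X'^{-1}\|\big)\leq C_s\quad\text{on }\cK_s\cap\cK_{s+1}.
\]

Choose $M_s$ inductively so large that $C_s+n_{s-1}+q_{s+1}\leq n_s/s$. The product $Y$ covers all of the first $n$ sites except at most $n_{s-1}+q_{s+1}$. Therefore \eqref{4.3} gives
\[
|u_{k,n}(z)-\Gamma_k(z)|\leq\frac{2+m+\Gamma_k(z)}{s},\qquad z\in\cK_s\cap\cK_{s+1}.
\]
So $u_{k,n}\to\Gamma_k$ locally in measure, and Lemma \ref{l2.4}\,$(i)$ completes the proof.
\end{proof}

By Lemma \ref{l2.6}, one may replace ``periodic'' by ``ergodic'' in $(iii)$. Thus the uniformly bounded ergodic operators obey no further constraint on their Lyapunov spectra that is stable under $L^1_{\loc}$ limits.

Theorem \ref{t4.1} reduces extremal problems for Lyapunov exponents to potential theory. As an illustration, we determine the best bounds for the partial sums $\Gamma_k$ when the density of states and the mean hopping $a$ are given. Let $h\geq0$ have the form in (A2). For $1\leq k\leq m$ consider the weighted extremal function (cf.\ \cite{ST97})
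\[
V_k=\sup\big\{u:\ u\text{ subharmonic on }\C,\ u\leq h,\ u(z)\leq k\log|z|+O(1)\text{ at }\infty\big\}.
\]

\begin{corollary}\label{c4.2}
Every Lyapunov spectrum with $\Gamma_m=h$ satisfies
\[
(k/m)\,h\leq\Gamma_k\leq V_k,\qquad1\leq k\leq m.
\]
There is an operator attaining all lower bounds identically, and there is an operator attaining all upper bounds identically. In particular, for $m\geq2$, the optimal lower bound for the smallest exponent is $\gamma_m\geq h-V_{m-1}$.
\end{corollary}

\begin{proof}
The bounds follow from (A1) and (A3), and the tuple $((k/m)h)_k$ is admissible.

Every competitor for $V_k$ is at most $\max_{|z|\leq1}h+k\log^+|z|$. So the upper regularization of $V_k$ is itself a competitor, and $V_k$ is subharmonic. Clearly $V_m=h$ and $(k/m)h\leq V_k\leq h$. With the convention $V_0=0$, the function $(V_{k-1}+V_{k+1})/2$ is a competitor for $V_k$. These facts give (A1)--(A3) for $(V_1,\dots,V_m)$. Now apply Theorem \ref{t4.1}.
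\end{proof}

\begin{remark}\label{r4.3}
For $m\geq2$ the top exponent can be essentially arbitrary, even when the density of states is that of the free operator. Let $G$ be the Green's function of $\C\setminus[-2,2]$ with pole at infinity. Let $u$ be any subharmonic function with $C=\sup|u-G|<\infty$. Then
\[
\gamma_1=u+3C,\qquad\gamma_2=2G-u+C,\qquad\gamma_3=\dots=\gamma_m=G
\]
defines an admissible tuple with $\Gamma_m=mG+4C$. For instance, $\gamma_1$ can be discontinuous on a dense subset of $\C$.
\end{remark}

\section{Borg-Type Theorems for Non-Uniform Multiplicity}\label{s5}

For periodic $H$, Floquet theory shows that $\gamma_k$ vanishes on a real interval exactly when the spectral multiplicity is at least $2(m-k+1)$ almost everywhere on it. For ergodic Schr\"odinger operators on a strip, the same holds for the absolutely continuous multiplicity \cite{KS88}. We therefore formulate multiplicity assumptions in terms of the exponents.

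\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h2.1} and suppose that $H$ has a Lyapunov spectrum. Let $F_1\subseteq\dots\subseteq F_m$ be nonempty finite unions of nondegenerate compact intervals. Let $G_k$ be the Green's function of $\C\setminus F_k$ with pole at infinity, extended by zero to $F_k$. If $\gamma_k=0$ on $F_k$ for every $k$, then $\Gamma_k\leq G_1+\dots+G_k$ for every $k$, and
\begin{equation}\label{5.1}
\lim_{n\to\infty}|\det(A(1)\cdots A(n))|^{1/n}\geq\prod_{k=1}^m\Capa(F_k).
\end{equation}
Equality holds in \eqref{5.1} if and only if $\gamma_k=G_k$ for all $k$.
\end{theorem}

\begin{proof}
Put $w_k=\Gamma_k-G_1-\dots-G_k$, so that $w_0=0$. Since the sets are nested, $w_k$ is subharmonic on $\C\setminus F_k$. It is upper semicontinuous on $\C$ and bounded near infinity. On $F_k$ we have $w_k=w_{k-1}$. By induction and the maximum principle, $w_k\leq0$ for all $k$. By (A2),
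\[
w_m(\infty)=\sum_{k=1}^m\log\Capa(F_k)-\log a.
\]
Together with \eqref{2.4} this proves \eqref{5.1}, and it shows that equality holds if and only if $w_m\equiv0$.

Suppose that $w_k\equiv0$ for some $k\geq1$. Let $r<k$ be the largest index with $F_r\neq F_k$, and let $r=0$ if there is none. On $F_k$ we have $w_r=w_k=0$. If $r\geq1$, then $w_r$ attains its maximum at a point of $\C\setminus F_r$. So $w_r\equiv0$ in either case. It follows that
\[
\gamma_{r+1}+\dots+\gamma_k=(k-r)G_k,\qquad\gamma_{r+1}=G_k+w_{r+1}\leq G_k.
\]
By (A1), $\gamma_{r+1}=\dots=\gamma_k=G_k$. Downward induction, starting from $k=m$, finishes the proof.
\end{proof}

For $m=1$, inequalities of this kind go back to Deift and Simon \cite{DS83}.

To analyze equality in terms of the coefficients, we need two lemmas. Let $m_+(z,n)$ and $m_-(z,n)$ be the $(n,n)$ blocks of $(\,\cdot-z)^{-1}$ for the restrictions of $H$ to $[n,\infty)$ and $(-\infty,n]$. Put
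\[
M_+(z,n)=A(n)m_+(z,n+1)A(n)^*,\quad M_-(z,n)=A(n-1)^*m_-(z,n-1)A(n-1).
\]
These are matrix-valued Herglotz functions. With $g(z,n)=(H-z)^{-1}(n,n)$, the Schur complement formula gives
\begin{equation}\label{5.2}
m_\pm^{-1}=B-z-M_\pm,\qquad g^{-1}=B-z-M_+-M_-.
\end{equation}
The first lemma is the argument of \cite{Si83}, \cite{KS88}. We include it because our coefficients are more general.

\begin{lemma}\label{l5.2}
Assume Hypothesis \ref{h2.5}, and suppose that $\Gamma_m=0$ on an interval $I_0\subset\R$. Then almost surely, for all $n\in\Z$,
\begin{equation}\label{5.3}
M_+(x+i0,n)=B(n)-x-M_-(x+i0,n)^*\quad\text{for a.e.\ }x\in I_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=x+iy$ with $y>0$, and put $Y_\pm=\Im M_\pm$. Factoring $\det(H_n-z)$ by Schur complements and letting $n\to\infty$ gives $\E\log|\det m_\pm|=-\int\log|z-\lambda|\,dN(\lambda)$. By \eqref{5.2}, $\Im m_\pm=m_\pm(y+Y_\pm)m_\pm^*$. Taking determinants, and using stationarity and (A2), we obtain
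\[
\E\log\det(I+yY_\pm^{-1})=2\Gamma_m(z).
\]
Put $X_\pm=Y_\pm+y/2$. Since $\log(1+t)\geq t/(1+t/2)$ for $t\geq0$, we have
\begin{equation}\label{5.4}
\E\tr X_\pm^{-1}\leq2\Gamma_m(z)/y.
\end{equation}

Write $-g^{-1}=T+iX$ with $T=T^*$ and $X=X_++X_-$. Then $\Im g=(X+TX^{-1}T)^{-1}$, and $\E\tr\Im g=\partial_y\Gamma_m$ by (A2). Hence
\begin{multline}\label{5.5}
\E\tr\big[X_+^{-1}+X_-^{-1}-4X^{-1}\big]+4\,\E\tr\big[X^{-1}-(X+TX^{-1}T)^{-1}\big]\\
\leq4\big(\Gamma_m/y-\partial_y\Gamma_m\big).
\end{multline}
Both brackets are nonnegative matrices. The first vanishes only if $X_+=X_-$, and the second only if $T=0$.

The function $\Gamma_m$ is nonnegative and upper semicontinuous, so it is continuous at its zeros. It therefore continues harmonically from the upper half-plane across the interior of $I_0$. At interior points, as $y\downarrow0$, the right side of \eqref{5.4} stays bounded and the right side of \eqref{5.5} tends to zero.

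The boundary values of $M_\pm$ exist for a.e.\ $x$. By Fatou's lemma, for a.e.\ $x\in I_0$ the boundary values of $X_\pm$ are almost surely invertible and equal, and $T=0$. This is \eqref{5.3}.
\end{proof}

The next lemma is a matrix version of a scalar result of Remling \cite{Re11}. In the matrix case, equality in a single direction already constrains the coefficients in that direction.

\begin{lemma}\label{l5.3}
Assume Hypothesis \ref{h2.1}, and suppose that \eqref{5.3} holds at a site $n$ with $I_0=[b-2\rho,b+2\rho]$, $\rho>0$. Then $A(n)A(n)^*\geq\rho^2I$. Every vector $e$ with $A(n)A(n)^*e=\rho^2e$ satisfies
\[
B(n)e=be,\qquad A(n-1)^*A(n-1)e=\rho^2e.
\]
\end{lemma}

\begin{proof}
Replacing $H$ by $(H-b)/\rho$, we may assume $b=0$ and $\rho=1$. For $\Im\zeta>0$ put $z=-\zeta-\zeta^{-1}$ and
\[
\Phi(\zeta)=\begin{cases}M_+(z,n),&|\zeta|<1,\\ B(n)-z-M_-(z,n),&|\zeta|>1.\end{cases}
\]
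Then $\Im\Phi\geq0$ in both regions. By \eqref{5.3}, the two boundary values agree a.e.\ on the upper unit semicircle. Hence the contraction $(\Phi-i)(\Phi+i)^{-1}$ extends holomorphically across the semicircle. By the maximum principle it has no eigenvalue $1$ there. So $\Phi$ is a matrix-valued Herglotz function of $\zeta$.

As $H$ is bounded, $\Psi(\zeta)=\Phi(\zeta)-\zeta I$ is holomorphic near $0$ and near $\infty$. There it is self-adjoint for real $\zeta$, and
\begin{align*}
\Psi(\zeta)&=\big(A(n)A(n)^*-I\big)\zeta+O(\zeta^2),&&\zeta\to0,\\
\Psi(\zeta)&=B(n)+\big(I-A(n-1)^*A(n-1)\big)\zeta^{-1}+O(\zeta^{-2}),&&\zeta\to\infty.
\end{align*}
In particular, the linear term in the Herglotz representation of $\Phi$ is $\zeta I$. So $\Psi$ is a Herglotz function without linear term. Its measure $\Omega$ vanishes near $0$, and
\[
A(n)A(n)^*-I=\Psi'(0)=\int t^{-2}\,d\Omega(t)\geq0.
\]
If $\Psi'(0)e=0$, then $\Omega(\cdot)e=0$, and hence $\Psi(\zeta)e\equiv\Psi(0)e=0$. The expansion at infinity gives the two remaining identities.
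\end{proof}

\begin{theorem}\label{t5.4}
Assume Hypothesis \ref{h2.5}. Let $I_k=[b_k-2\rho_k,b_k+2\rho_k]$, $\rho_k>0$, be intervals with $I_1\subseteq\dots\subseteq I_m$. Suppose that $\gamma_k=0$ on $I_k$ for every $k$. Then
\begin{equation}\label{5.6}
\E\log|\det A(0)|\geq\sum_{k=1}^m\log\rho_k.
\end{equation}
Equality holds if and only if, almost surely and after a change of gauge,
\begin{equation}\label{5.7}
A(n)=\diag(\rho_1,\dots,\rho_m),\qquad B(n)=\diag(b_1,\dots,b_m),\qquad n\in\Z.
\end{equation}
\end{theorem}

\begin{proof}
Since $\Capa(I_k)=\rho_k$, inequality \eqref{5.6} follows from Theorem \ref{t5.1} and Lemma \ref{l2.6}. The coefficients \eqref{5.7} clearly give equality. Conversely, equality implies $\gamma_k=G_k$ for all $k$. We show by induction on $m$ that this forces \eqref{5.7}.

All exponents vanish on $I_1$. By Lemmas \ref{l5.2} and \ref{l5.3}, $\|A(n)^{-1}\|\leq1/\rho_1$ almost surely. On the other hand, \eqref{2.2} and Lemma \ref{l2.6} give
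\[
\gamma_1(z)\leq\E\log\|A(0)^{-1}\|+\log(|z|+C),\qquad|\Im z|\geq1.
\]
Since $\gamma_1(z)=G_1(z)=\log(|z|/\rho_1)+o(1)$ at infinity, we get $\E\log\|A(0)^{-1}\|\geq-\log\rho_1$. Therefore $\|A(n)^{-1}\|=1/\rho_1$ almost surely, and the spaces
\[
\cE(n)=\ker\big(A(n)A(n)^*-\rho_1^2I\big)
\]
are nonzero.

By Lemma \ref{l5.3}, $B(n)=b_1I$ and $A(n-1)^*A(n-1)=\rho_1^2I$ on $\cE(n)$. The second identity shows that $\rho_1^{-1}A(n-1)$ maps $\cE(n)$ isometrically into $\cE(n-1)$. The dimension of $\cE(n)$ is thus monotone in $n$. By stationarity and ergodicity it equals a constant $r\geq1$. So $\rho_1^{-1}A(n-1)\colon\cE(n)\to\cE(n-1)$ is unitary, with inverse $\rho_1^{-1}A(n-1)^*$.

It follows that $\bigoplus_n\cE(n)$ reduces $H$. In suitable orthonormal bases, the restriction of $H$ to this subspace has coefficients $\rho_1I_r$ and $b_1I_r$, where $I_r$ here denotes the $r\times r$ identity matrix. This restriction has $r$ exponents, all equal to $G_1$. Off the real axis one has $G_k<G_1$ unless the $k$th interval equals the first. So the first $r$ intervals coincide.

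If $r=m$, we are done. Otherwise, choose an orthonormal basis of $\cE(0)^\perp$ depending measurably on the coefficients, and use its translates at the other sites. In these bases, the restriction of $H$ to $\bigoplus_n\cE(n)^\perp$ satisfies Hypothesis \ref{h2.5} with matrices of size $m-r$. Its exponents are $G_{r+1},\dots,G_m$, and the induction hypothesis applies.
\end{proof}

\begin{remark}\label{r5.5}
Suppose that all the intervals equal $\sigma(H)$. Then $\Gamma_m$ is harmonic off this interval and vanishes on it, so $\Gamma_m=mG_1$ and equality in \eqref{5.6} is automatic. The conclusion $A(n)A(n)^*=\rho_1^2I$, $B(n)=b_1I$ does not depend on the gauge. This recovers Theorem \ref{t1.2}.

For distinct intervals, a condition beyond the multiplicity function cannot be avoided (cf.\ \cite{De95} for Hill's equation). Let $m=2$, $I_1=[2,3]$, and $I_2=[0,3]$. Take the direct sum of a reflectionless scalar operator with spectrum $[0,1]\cup[2,3]$ and a constant scalar operator with spectrum $[1,3]$. It has the same spectrum and, almost everywhere, the same multiplicities as \eqref{5.7}, but it is not gauge equivalent to \eqref{5.7}.
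\end{remark}

\end{document}
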